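\documentclass[english,10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Calabi--Yau manifolds and quotients of abelian varieties]{Calabi--Yau manifolds birational to quotients of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J32, 14E30, 14K05}

\begin{abstract}
In every dimension at least four, we construct a Calabi--Yau manifold which is birational to the quotient of an abelian variety by a finite group acting freely in codimension two. In dimension four, the quotient can be chosen with isolated singularities.
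\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A complex projective manifold $X$ of dimension $n$ is a \textit{Calabi--Yau manifold} if it is simply connected, its canonical bundle is trivial, and $H^0(X,\Omega_X^p)=0$ for $0<p<n$. A finite group $G$ acts on an abelian variety $A$ \textit{freely in codimension $c$} if the fixed locus of every element $g\neq 1$ is empty or has codimension larger than $c$.

Kummer's construction produces Calabi--Yau manifolds as resolutions of quotients $A/G$. When fixed loci of codimension $2$ are allowed, it works in every dimension (see \cite{CH07}). Without such fixed loci, it is subject to strong restrictions.

\begin{thm}[{\cite{Ogu96}, \cite{Gac24}}]
\label{thm-known}
Let $G$ be a finite group acting freely in codimension $2$ on an abelian variety $A$ of dimension $n\geqslant 3$. Assume that a Calabi--Yau manifold $X$ is a resolution of $A/G$.
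\begin{enumerate}
\item If $n=3$, then $X$ is one of two threefolds, given by groups of order $3$ and $7$.
\item We have $n\neq 4$.
\item The action is not free in codimension $3$.
\end{enumerate}
\end{thm}

The first assertion is due to Oguiso, and the two threefolds go back to \cite{Bea83} and \cite{RY87}. The other assertions are due to Gachet, who conjectured that $n=3$ is the only possibility.

From the point of view of birational classification, the problem is to decide whether the function field of $A/G$ can be that of a Calabi--Yau manifold. In dimension $3$ this gives nothing new, because flops of terminal threefolds preserve smoothness (see \cite[Thm.~6.15]{KM98}). In higher dimension, a flop may remove a terminal quotient singularity, as toric examples show (see \cite[Ch.~14]{Mat02} and \cite{Kaw02}). Hence Theorem \ref{thm-known} leaves the birational problem open for all $n\geqslant 4$, and so would Gachet's conjecture. To our knowledge, no example was known. We show that the answer is positive in every dimension.

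\begin{thm}
\label{main-thm}
Let $n\geqslant 4$, and let $E_3$ be the Fermat cubic curve. There is an action of $G=(\Z/3\Z)^{\lfloor n/2\rfloor}$ on $E_3^n$, free in codimension $2$, such that $E_3^n/G$ is birational to a Calabi--Yau manifold.
\end{thm}

These quotients have no crepant resolution (see Remark \ref{rem-no-resolution}), so they do not contradict Gachet's conjecture. The theorem is proved in section \ref{sec-Fermat}, where we obtain the manifolds from complete intersections in toric varieties.

The third assertion of Theorem \ref{thm-known} fails birationally as well. Let $E_4=\C/\Z[\ii]$, and let $\mu_4$ act on $E_4^4$ by scalar multiplication. The quotient is one of the varieties considered by Ueno in \cite[\S 16]{Uen75}. Its singularities are $16$ points of type $\frac14(1,1,1,1)$ and $120$ points of type $\frac12(1,1,1,1)$. The former have a crepant resolution, while the latter are terminal. In section \ref{sec-Ueno}, we remove all the terminal points by flops without losing projectivity.

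\begin{thm}
\label{thm-Ueno}
Let $X'$ be the blow-up of $E_4^4/\mu_4$ at its $16$ points of type $\frac14(1,1,1,1)$. There are $120$ disjoint rational curves in $X'$, one through each singular point, whose flop is a Calabi--Yau manifold.
\end{thm}

In particular, there is a Calabi--Yau fourfold which is birational to a quotient of an abelian variety by a group acting freely outside a finite set.

\section{Notation and conventions}

We work over $\C$. We write $\ii=\sqrt{-1}$ and $\omega=e^{2\pi\ii/3}$, and $\mu_m$ is the group of $m$-th roots of unity. An automorphism of an abelian variety need not fix the origin. The linear part of an automorphism $g$ is denoted by $dg$.

The singularity $\frac1m(a_1,\dots,a_r)$ is the quotient of $\C^r$ by $\mu_m$ acting with weights $a_1,\dots,a_r$. For singularities of the minimal model program, we follow \cite{KM98}. Curves are irreducible and compact.

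Let $A=W/\Lambda$ be an abelian variety. We identify numerical classes of divisors on $A$ with Hermitian forms on $W$ whose imaginary part is integral on $\Lambda$, and we write $\phi(x)$ for $\phi(x,x)$. For example, the class of a point of $E_4$ is $|z|^2$. A class and its pullback to a blow-up are denoted by the same letter.

\section{Quotients of powers of the Fermat cubic}
\label{sec-Fermat}

This section is devoted to Theorem \ref{main-thm}. We fix $n\geqslant 4$ and set $k=\lfloor n/2\rfloor$.

\textit{Outline of the proof of Theorem \ref{main-thm}.} Each of the $k$ generators of $G$ acts on three factors of $E_3^n$, and we record these triples of factors in a graph. After adding one variable for each generator, we write $E_3^n/G$ birationally as the quotient of an affine complete intersection by a torus. We then choose a stability condition for this torus action. Varying the stability condition in this way is the method of phases of \cite{Wit93}. For our choice, a point with non-trivial stabiliser or a singular point gives a subgraph with too many edges. If $n$ is odd, the graph is a tree and the quotient is smooth. If $n$ is even, the graph has one cycle, which produces singularities with a projective small resolution.

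\subsection{A criterion}

The following lemma will be used for both of our theorems.

\begin{lemma}
\label{lem-criterion}
Let $G$ be a finite group of automorphisms of an abelian variety $A=W/\Lambda$. Let $X$ be a projective manifold with trivial canonical bundle which is birational to $A/G$. Assume that
\begin{enumerate}
\item $A$ has no non-zero $G$-invariant holomorphic $p$-form with $0<p<\dim A$;
\item $G$ has generators $g_j$, each with a fixed point, such that the subgroups $\Lambda\cap \mathrm{Im}(1-dg_j)$ generate $\Lambda$.
\end{enumerate}
Then $X$ is a Calabi--Yau manifold.
\end{lemma}

\begin{proof}
The rational map $A\dashrightarrow X$ embeds $H^0(X,\Omega^p_X)$ into $H^0(A,\Omega^p_A)^G$. It remains to prove that $X$ is simply connected.

Let $\widetilde G$ be the group of all lifts to $W$ of elements of $G$, and let $\widetilde G_0$ be the subgroup generated by the elements with a fixed point. By \cite{Arm68}, we have $\pi_1(A/G)\cong \widetilde G/\widetilde G_0$. Choose a lift $\tilde g_j$ of $g_j$ which fixes a point $x$. If $\lambda=(1-dg_j)y$ lies in $\Lambda$, then the map $\tilde g_j+\lambda$ fixes $x+y$. Hence $\widetilde G_0$ contains $\tilde g_j$ and the translation by $\lambda$. By (2), we get $\widetilde G_0=\widetilde G$.

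A resolution of a variety with quotient singularities does not change the fundamental group (see \cite[Thm.~7.8]{Kol93}). Since the fundamental group is a birational invariant of projective manifolds, $X$ is simply connected.
\end{proof}

\subsection{The group}

We define subsets $\tau_1,\dots,\tau_k$ of $\{1,\dots,n\}$ as follows.
\begin{itemize}
\item If $n$ is odd, then $\tau_j=\{2j-1,2j,2j+1\}$ for all $j$.
\item If $n$ is even, then $\tau_1=\{1,2,3\}$, and $\tau_j=\{2j-2,2j-1,2j\}$ for $j\geqslant 2$.
\end{itemize}
We call the indices $i\in\{1,\dots,n\}$ \textit{factors}, and the sets $\tau_j$ \textit{triples}. Each factor belongs to one or two triples. Let $\cG$ be the bipartite graph in which a factor is joined to the triples containing it. This graph is connected, with $n+k$ vertices and $3k$ edges. If $n$ is odd, it is a tree. If $n$ is even, it has a unique cycle, whose vertices are $2,\tau_1,3,\tau_2$. We will use the following consequence.

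\begin{enumerate}
\item[$(*)$] A non-empty subgraph of $\cG$ has at most as many edges as vertices. If equality holds, then $n$ is even, and the subgraph is connected and contains the cycle.
\end{enumerate}

We view the $i$-th factor of $A=E_3^n$ as the Fermat cubic in a projective plane. Its three homogeneous coordinates are named as follows. There is one coordinate $x_{ij}$ for each triple $\tau_j$ containing $i$. The others are called \textit{free}. They are denoted by $z_i$ if $i$ belongs to two triples, and by $z_i,z_i'$ otherwise.

Let $g_j$ be the automorphism of $A$ which multiplies the three coordinates $x_{ij}$, $i\in\tau_j$, by $\omega$, and which fixes the other coordinates. This defines an action of $G=(\Z/3\Z)^k$.

\begin{lemma}
\label{lem-group}
The action of $G$ is free in codimension $2$, and it satisfies conditions (1) and (2) of Lemma \ref{lem-criterion}.
\end{lemma}

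\begin{proof}
Let $g=\prod g_j^{a_j}$, and assume that $a_j\not\equiv 0$ modulo $3$ for some $j$. Every factor has a free coordinate. Hence $g$ acts non-trivially on each of the three factors in $\tau_j$, and has finitely many fixed points on each of them. This proves the first assertion.

Let $\eta_i$ be a non-zero holomorphic $1$-form on the $i$-th factor. The residue formula shows that $g_j$ multiplies $\eta_i$ by $\omega$ if $i\in\tau_j$. It fixes the other $\eta_i$. Thus $\bigwedge_{i\in I}\eta_i$ is invariant if and only if every triple is contained in $I$ or disjoint from $I$. As $\cG$ is connected, this means that $I$ is empty or contains all factors. This gives (1).

Finally, $g_j$ fixes the points where $x_{ij}=0$ for all $i\in\tau_j$. The image of $1-dg_j$ is the tangent space of the product of the factors in $\tau_j$. Every factor belongs to a triple, so (2) holds.
\end{proof}

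\begin{rem}
\label{rem-no-resolution}
The variety $A/G$ has no crepant resolution. Indeed, consider a general point of a component of the fixed locus of $g_1g_2$, and let $\prod g_j^{a_j}$ fix this point. For $j\geqslant 3$, the triple $\tau_j$ contains a factor outside $\tau_1\cup\tau_2$, so $a_j=0$. The point satisfies $z_3=0$ and $x_{31}x_{32}\neq 0$, so $a_1=a_2$. The stabiliser is therefore generated by $g_1g_2$. The transversal singularity is $\frac13(1,1,2,1,1)$ if $n$ is odd, and $\frac13(1,2,2,1)$ if $n$ is even. Both are terminal by the Reid--Tai criterion (see \cite[\S 4]{Rei87}). Since $A/G$ is $\Q$-factorial, every resolution has an exceptional divisor with positive discrepancy.
\end{rem}

\subsection{A complete intersection}

Consider the affine space $\C^{3n+k}$ whose coordinates are the $3n$ variables above and new variables $e_1,\dots,e_k$. For each factor $i$, set
$$F_i=\sum_{\tau_j\ni i}e_jx_{ij}^3+\sum_{z}z^3,$$
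where $z$ runs over the free coordinates of $i$. An element $(s,t)$ of the torus $T=(\C^*)^n\times(\C^*)^k$ acts by
$$x_{ij}\mapsto s_it_j^{-1}x_{ij},\qquad z_i\mapsto s_iz_i,\qquad z_i'\mapsto s_iz_i',\qquad e_j\mapsto t_j^3e_j.$$
Then $F_i$ has weight $s_i^3$. We fix the character
$$\theta=\prod_i s_i^{\,n}\prod_j t_j^{-(n+1)},$$
and we set $b=1+\frac1n$. A point is \textit{semistable} if, for some $d\geqslant 1$, a monomial of weight $\theta^d$ does not vanish at this point. Let $V$ be the semistable locus of the scheme $\{F_1=\dots=F_n=0\}$.

Fix a point of $V$ and such a monomial. Divide the exponents of the monomial by $dn$. Let $u_{ij}$ and $v_j$ be the resulting exponents of $x_{ij}$ and $e_j$, and let $w_i$ be the sum of those of the free coordinates of $i$. These non-negative rational numbers satisfy
\begin{equation}
\label{eq-balance}
w_i+\sum_{\tau_j\ni i}u_{ij}=1\ \text{ for all } i,\qquad\qquad \sum_{i\in\tau_j}u_{ij}=b+3v_j\ \text{ for all } j.
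\end{equation}
A coordinate which vanishes at the point has exponent zero. We denote by $\cG'$ the graph obtained from $\cG$ by deleting the edges for which $x_{ij}$ vanishes at the point. This notation is used in the next three proofs.

\begin{lemma}
\label{lem-free}
The action of $T$ on $V$ is free.
\end{lemma}

\begin{proof}
Assume that $(s,t)$ fixes a point of $V$. Then $s_i=t_j$ along every edge of $\cG'$, and $s_i=1$ whenever $i$ has a non-zero free coordinate. It is enough to show that each connected component of $\cG'$ contains a factor with a non-zero free coordinate.

Suppose that some component does not. Let $I$ be its set of factors, and let $J$ index its triples. Summing the equations \eqref{eq-balance} over this component gives
\begin{equation}
\label{eq-component}
|I|=b|J|+3\sum_{j\in J}v_j.
\end{equation}
In particular $J$ is not empty, and $|I|>|J|$. Since $|J|\leqslant k<n$, the number $b|J|$ is not an integer. Hence $v_j>0$, and so $e_j\neq 0$, for some $j\in J$.

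If $e_j\neq 0$ and $i$ is joined to $\tau_j$ in this component, then the equation $F_i=0$ must have a second non-zero term. Thus $i$ is joined to a second triple $\tau_{j'}$, and $e_{j'}\neq 0$. By connectedness, every factor in $I$ has two edges in the component. From $(*)$ we get $2|I|\leqslant |I|+|J|$, which contradicts $|I|>|J|$.
\end{proof}

\begin{lemma}
\label{lem-jacobian}
Assume that $dF_1,\dots,dF_n$ are linearly dependent at a point of $V$. Then $n$ is even, and the point satisfies
\begin{equation}
\label{eq-singular}
e_1=e_2=z_2=z_3=0,\qquad (x_{21}x_{32})^3=(x_{22}x_{31})^3\neq 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sum c_i\,dF_i=0$ be a non-trivial relation. Let $I$ be the set of factors with $c_i\neq0$, and let $J$ index the triples joined to $I$ in $\cG'$. By looking at the coefficients of the differentials of the coordinates, we find that
\begin{enumerate}
\item[(a)] the free coordinates of every $i\in I$ vanish;
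\item[(b)] $e_j=0$ for every $j\in J$;
\item[(c)] $\sum_{i\in\tau_j}c_ix_{ij}^3=0$, so $\tau_j$ is joined to at least two factors of $I$ for every $j\in J$.
\end{enumerate}
By (a), (b) and \eqref{eq-balance}, we have
$$|I|=\sum_{i\in I,\ j\in J}u_{ij}\leqslant b|J|<|J|+1.$$
Hence $|I|\leqslant |J|$. By (c), the subgraph of $\cG'$ spanned by these factors and triples has at least $2|J|\geqslant |I|+|J|$ edges.

By $(*)$, equality holds. Thus $n$ is even, the subgraph is connected and contains the cycle, and each of its triples has exactly two edges. In particular, $\tau_1$ and $\tau_2$ have no edge outside the cycle. The same is true of the factors $2$ and $3$. The subgraph is therefore equal to the cycle, and (a), (b), (c) give \eqref{eq-singular}.
\end{proof}

Near a point satisfying \eqref{eq-singular}, we set
$$\alpha=e_2,\qquad \beta=\Big(\frac{x_{22}}{x_{21}}\Big)^3-\Big(\frac{x_{32}}{x_{31}}\Big)^3,\qquad \xi=\frac{z_2}{x_{21}},\qquad \zeta=\frac{z_3}{x_{31}}.$$

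\begin{lemma}
\label{lem-local-form}
Assume that $n$ is even. Near a point satisfying \eqref{eq-singular}, the functions $\alpha,\beta,\xi,\zeta$ define a smooth morphism from $V$ to the threefold $\{\alpha\beta=\zeta^3-\xi^3\}\subseteq\C^4$, and $V$ has codimension $n$ in $\C^{3n+k}$.
\end{lemma}

\begin{proof}
We first show that $de_1$, $de_2$ and the $dF_i$ with $i\neq 2,3$ are linearly independent at this point. Suppose that there is a non-trivial relation, and let $I$ be the set of those $i$ for which $dF_i$ occurs in it. This set is not empty. Let $J$ be the set of indices $j\geqslant 3$ such that $\tau_j$ is joined to $I$ in $\cG'$. Properties (a), (b) and (c) of the previous proof still hold.

By \eqref{eq-singular}, we have $v_1=v_2=w_2=w_3=0$. So the sum of all $u_{i1}$ and $u_{i2}$ is $2b$, and the factors $2$ and $3$ contribute $2$ to it. The factors in $I$ contribute at most $2/n$. Since $|J|\leqslant k-2$, we obtain
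$$|I|\leqslant b|J|+\frac2n\leqslant |J|+\frac kn<|J|+1.$$
As before, we get a subgraph with at least as many edges as vertices. It does not contain the cycle, which contradicts $(*)$.

The six coordinates of the factors $2$ and $3$ do not appear in $F_i$ for $i\neq 2,3$. Hence these $n-2$ equations define a manifold on which $e_1$, $e_2$ and those six coordinates are part of a local coordinate system. We may replace $e_1,e_2,x_{22},z_2,z_3$ in this system by $F_2/x_{21}^3,\alpha,\beta,\xi,\zeta$. The lemma now follows from the identity
$$\frac{F_2}{x_{21}^3}-\frac{F_3}{x_{31}^3}=\alpha\beta+\xi^3-\zeta^3. \qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By Lemmas \ref{lem-jacobian} and \ref{lem-local-form}, $V$ is a normal complete intersection of dimension $2n+k$, and it is smooth if $n$ is odd. Let $X_0$ be the quotient of $V$ by $T$ in the sense of geometric invariant theory. The one-parameter subgroup $s_i=\lambda^2$, $t_j=\lambda$ acts with positive weights on all coordinates. Hence the invariant polynomials are constant, and $X_0$ is projective. By Lemma \ref{lem-free}, all orbits in $V$ have the same dimension, so they are closed. By Luna's slice theorem \cite{Lun73}, $V\to X_0$ is a principal $T$-bundle.

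The points where no coordinate vanishes are semistable, since \eqref{eq-balance} has a non-negative solution with all $u_{ij}=\frac12$. The orbit of such a point meets the locus $e_1=\dots=e_k=1$. On this locus the $F_i$ are Fermat cubics, and the subgroup of $T$ which preserves it is $(\C^*)^n\times\mu_3^k$. Thus $X_0$ has an open subset isomorphic to a dense open subset of $A/G$. We replace $X_0$ by the connected component containing this subset, and $V$ by its preimage. Then $X_0$ is a normal projective variety birational to $A/G$.

The product of all coordinates has weight $\prod s_i^3$, and so does $\prod F_i$. The residue along $V$ of the standard volume form divided by $\prod F_i$ is therefore $T$-invariant. Contracting it with a basis of the Lie algebra of $T$, we obtain a nowhere vanishing $n$-form on the smooth locus of $X_0$. If $n$ is odd, we set $X=X_0$.

Assume that $n$ is even. For $a=0,1$, consider the $T$-invariant closed subset of $V$ defined by
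$$(x_{21}x_{32})^3=(x_{22}x_{31})^3,\qquad z_3x_{21}=\omega^az_2x_{31}.$$
Its components of codimension $1$ define a reduced Weil divisor $Z_a$ on $X_0$. Let $X\to X_0$ be obtained by blowing up $Z_0$, and then the strict transform of $Z_1$. This morphism is projective. It is an isomorphism over the smooth locus, where both divisors are Cartier.

Over a singular point, we may compute in the threefold of Lemma \ref{lem-local-form}, because blowing up commutes with smooth base change. With $l_a=\zeta-\omega^a\xi$, its equation is $\alpha\beta=l_0l_1l_2$, and $Z_a$ is the plane $\{\beta=l_a=0\}$. The first blow-up has two charts. In the chart $l_0=\beta\lambda$, it is given by $\alpha=\lambda l_1l_2$, and it is smooth. In the chart $\beta=l_0\beta'$, it is the ordinary double point $\alpha\beta'=l_1l_2$. There the strict transform of $Z_1$ is the plane $\{\beta'=l_1=0\}$, whose blow-up is a small resolution. Hence $X$ is smooth. The singular locus of $X_0$ has codimension $3$, and the fibres over it have dimension $1$, so $X\to X_0$ contracts no divisor.

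In both cases, $X$ is a projective manifold with trivial canonical bundle, birational to $A/G$. We conclude by Lemmas \ref{lem-criterion} and \ref{lem-group}.
\end{proof}

\section{Ueno's fourfold}
\label{sec-Ueno}

We now turn to Theorem \ref{thm-Ueno}. Set $R=\Z[\ii]$ and $A=E_4^4$. Let $F\subseteq A$ be the kernel of $1+\ii$, that is, the set of the $16$ fixed points of $\mu_4$. Let $B\to A$ be the blow-up of $F$, and let $E$ be the sum of the exceptional divisors. Then $X'=B/\mu_4$.

The singular points of $X'$ are the images of the $240$ points of $A[2]\setminus F$. A volume form on $A$ is $\mu_4$-invariant, and its pullback vanishes to order $3$ along $E$, where $B\to X'$ has ramification index $4$. Hence $K_{X'}\sim 0$. The numerical classes on $B$ which we consider are $\mu_4$-invariant, so they are pullbacks of $\Q$-divisors on $X'$.

\textit{Outline of the proof of Theorem \ref{thm-Ueno}.} An elliptic curve through a point of $F$ gives a rational curve in $X'$ whose flop removes one singular point (Lemmas \ref{lem-flop} and \ref{lem-neighbourhood}). The difficulty is to choose $120$ of these curves so that the result is projective. We use the principal polarisation $h$ of $A$ given by the $E_8$ lattice, which was studied by Varley \cite{Var86}. The class $h-E$ defines a birational contraction of $X'$, and we show that the fibre through each singular point consists of four flopping curves. Finally, we give a Hermitian form which is negative on exactly one curve in each of these fibres. It becomes relatively ample once the negative curves are flopped.

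\subsection{The lattice}

We recall the description of $E_8$ as a Barnes--Wall lattice, together with its Pauli operators (see \cite{NRS01}). Let
$$\Lambda_1=\{(a,a')\in R^2 \ :\ a\equiv a' \bmod (1+\ii)\},\qquad \Lambda=\Lambda_1\otimes_R\Lambda_1\subseteq W=\C^2\otimes\C^2.$$
Let $\langle\cdot,\cdot\rangle$ be one half of the standard Hermitian product on $W$, linear in the first variable, and set $h(x)=\langle x,x\rangle$. In the basis $(1+\ii,0)$, $(1,1)$, the standard Gram matrix of $\Lambda_1$ has diagonal entries $2$, and it is $1+\ii$ times an element of $\mathrm{GL}_2(R)$. Hence $\Lambda$ is a unimodular Hermitian lattice, and $h$ takes even values on it. In particular, a vector with $h=2$ is primitive. Since $\Lambda$ is free of rank $4$ over $R$, we may identify $A$ with $W/\Lambda$. We have $h^4=24$ on $A$.

Let $\sigma_0$ be the identity matrix of size $2$, and let
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
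Let $\cP$ be the set of the fifteen operators $P_{ab}=\sigma_a\otimes\sigma_b$ with $(a,b)\neq(0,0)$. Each $P\in\cP$ is a Hermitian involution, with eigenspaces $W_P^+$ and $W_P^-$ of dimension $2$. We set $h_P(x)=\langle Px,x\rangle$.

Two distinct elements of $\cP$ either anticommute or commute. In the first case they have no common eigenvector. In the second case they have four common eigenlines, one for each pair of signs, and they belong to exactly one of the following fifteen commuting sets:
\begin{equation}
\label{eq-commuting}
\{P_{a0},P_{0b},P_{ab}\}\quad (1\leqslant a,b\leqslant 3),\qquad\qquad \{P_{1\rho(1)},P_{2\rho(2)},P_{3\rho(3)}\}\quad (\rho\in S_3).
\end{equation}
The four mutually orthogonal eigenlines of such a set will be called a \textit{frame}.

\begin{lemma}
\label{lem-lattice}
Each line of a frame is spanned by a vector $v\in\Lambda$ with $h(v)=2$, which we call a root of the frame. Moreover, the following properties hold.
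\begin{enumerate}
\item The roots of a frame are congruent to each other modulo $(1+\ii)\Lambda$. This gives a bijection between the frames and the non-zero elements of $\Lambda/(1+\ii)\Lambda$.
\item If $v$ and $v'$ are orthogonal roots of one frame, then $v$ and $(v-v')/(1+\ii)$ form a basis of $\Lambda\cap(\C v+\C v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The frame of $\{P_{30},P_{03},P_{33}\}$ is spanned by the four tensor products of the vectors $(1+\ii,0)$ and $(0,1+\ii)$. These products have $h=2$. They are congruent to each other, since the difference of the two vectors lies in $(1+\ii)\Lambda_1$. Multiplication by a unit does not change a class modulo $1+\ii$.

The unitary matrices $\left(\begin{smallmatrix}1&0\\0&\ii\end{smallmatrix}\right)$ and $\frac1{1+\ii}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ preserve $\Lambda_1$. By conjugation, they generate all permutations of $\sigma_1,\sigma_2,\sigma_3$ up to sign. Acting on either tensor factor, they permute transitively each of the two families in \eqref{eq-commuting}. The matrix $\mathrm{diag}(1,1,1,-1)$ also preserves $\Lambda$, because $2R^4\subseteq\Lambda\subseteq R^4$. It takes $\{P_{10},P_{01},P_{11}\}$ to $\{P_{13},P_{31},P_{22}\}$. Thus the isometries of $\Lambda$ are transitive on frames, and every frame is spanned by congruent roots.

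Let $v$ and $v'$ be congruent roots which are not orthogonal. After multiplying $v'$ by a unit, we may assume that $\mathrm{Re}\langle v,v'\rangle>0$. The vector $(v-v')/(1+\ii)$ of $\Lambda$ then has $h<2$, so $v=v'$. Hence a class contains roots of at most four lines. The fifteen frames therefore give the fifteen non-zero classes. This proves (1).

For (2), let $x=tv+t'v'\in\Lambda$, and let $v''$ be a root on a third line of the frame. Then $2t=\langle x,v\rangle$ is congruent to $\langle x,v''\rangle=0$ modulo $1+\ii$. So $t\in\frac1{1+\ii}R$, and likewise for $t'$. By subtracting a multiple of $(v-v')/(1+\ii)$, we reduce to $t'=0$. Then $t\in R$, as $v$ is primitive.
\end{proof}

\subsection{A birational contraction}

For a root $v$, let $A_v=\C v/Rv\subseteq A$. A \textit{root curve} is the strict transform in $B$ of a translate $p+A_v$ with $p\in F$. It is stable under $\mu_4$. The translate contains four points of $A[2]$. Two of them lie in $F$, and the other two, $p+v/2$ and $p+\ii v/2$, are exchanged by $\ii$. Set
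$$N=h-E.$$
Since $h\cdot A_v=h(v)=2$, the class $N$ has degree zero on root curves. The purpose of this subsection is the following proposition.

\begin{prop}
\label{prop-contraction}
There is a birational morphism $\pi:X'\to Y$ onto a normal projective variety which contracts exactly the images of the curves $C\subseteq B$ with $N\cdot C=0$. It has the following properties.
\begin{enumerate}
\item The fibre through a singular point of $X'$ is the union of the images of four root curves, whose directions form a frame. These images meet only at this point, and they contain no other singular point. The image of every root curve occurs in one of these $120$ fibres.
\item Let $C\subseteq B$ be a curve with $N\cdot C=0$ which is not a root curve. Then $\sum_{P\in\cP}|h_P\cdot C|\leqslant h\cdot C$.
\end{enumerate}
\end{prop}

For $P\in\cP$, the space $W_P^\pm$ is spanned by two roots, so it defines an abelian surface $A_P^\pm\subseteq A$. Let $S_P^\pm\subseteq B$ be the strict transform of $F+A_P^\pm$, and set $S_P=S_P^+\cup S_P^-$.

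\begin{lemma}
\label{lem-two-divisors}
Let $P\in\cP$, and let $C\subseteq B$ be a curve not contained in $S_P^{\mp}$. Then $(N\pm h_P)\cdot C\geqslant 0$, and the inequality is strict if $C$ meets $S_P^\mp$.
\end{lemma}

\begin{proof}
We treat the upper signs, the other case being identical. It is enough to find two effective divisors of class $N+h_P$ whose intersection is $S_P^-$. Indeed, $C$ is then not contained in one of them.

Let $v$ and $v'$ be orthogonal roots of one frame which span $W_P^+$. Let $f,f':A\to E_4$ be the homomorphisms induced by $\langle\cdot,v\rangle$ and $\langle\cdot,v'\rangle$. Let $\{0,\epsilon\}$ be the kernel of $1+\ii$ on $E_4$. By Lemma \ref{lem-lattice}(1), the maps $f$ and $f'$ agree on $F$, where they take values in $\{0,\epsilon\}$. Consider the divisors
$$D_1=f^{-1}(0)+f'^{-1}(\epsilon),\qquad D_2=f^{-1}(\epsilon)+f'^{-1}(0).$$
Their class is $|\langle x,v\rangle|^2+|\langle x,v'\rangle|^2=h(x)+h_P(x)$. Through each point of $F$ there passes exactly one branch of $D_1$ and one branch of $D_2$. These branches are smooth and transversal. Hence the strict transforms of $D_1$ and $D_2$ have class $N+h_P$, and they meet along the strict transform of
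$$D_1\cap D_2=\{f=f'=0\}\cup\{f=f'=\epsilon\}.$$

This set contains $F+A_P^-$. Conversely, let $x\in W$ represent one of its points. Then the products of $(1+\ii)x$ with $v$ and with $(v-v')/(1+\ii)$ lie in $R$. By Lemma \ref{lem-lattice}(2) and the unimodularity of $\Lambda$, some $\lambda\in\Lambda$ has the same two products. Thus $x-\lambda/(1+\ii)\in W_P^-$. This shows that $D_1\cap D_2=F+A_P^-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-contraction}]
If $P$ and $Q$ anticommute, their eigenspaces are transversal, so $S_P\cap S_Q$ is finite. Hence for every curve $C\subseteq B$ there is some $P$ with $C\not\subseteq S_P$. Adding the two inequalities of Lemma \ref{lem-two-divisors}, we see that $N$ is nef. It is big, since $N^4=24-16>0$. As $X'$ is klt and $K_{X'}\sim 0$, the corresponding $\Q$-divisor on $X'$ is semiample by the basepoint-free theorem (see \cite[Thm.~3.3]{KM98}). This gives $\pi$.

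Let $C\subseteq B$ be a curve with $N\cdot C=0$. It is not contained in $E$, on which $N$ is ample. For each $P\in\cP$, Lemma \ref{lem-two-divisors} leaves two possibilities:
\begin{equation}
\label{eq-alternative}
C\subseteq S_P^\pm \text{ and } h_P\cdot C=\pm\, h\cdot C,\qquad\text{or}\qquad C\cap S_P=\emptyset \text{ and } h_P\cdot C=0.
\end{equation}
Assume that the first one occurs for two distinct operators. Then the image of $C$ in $A$ is a translate of some $A_v$, where $v$ is a root spanning a common eigenline. It meets $F$, because $E\cdot C=h\cdot C=2$. So $C$ is a root curve. This proves (2).

Now let $C_0$ be the root curve given by $p+A_v$, and assume that $C\neq C_0$ meets $C_0$. The curve $C_0$ lies in $S_P$ for the three operators defining the frame of $v$. By \eqref{eq-alternative}, so does $C$. Hence $C$ is a root curve, given by $p'+A_{v'}$ with $v'$ in the same frame. Distinct parallel translates are disjoint, so $v'$ is orthogonal to $v$. At a common point $p+tv=p'+t'v'$, we have $(1+\ii)(tv-t'v')\in\Lambda$. By Lemma \ref{lem-lattice}(2), this gives $t\in\frac12R$, so the point lies in $A[2]$. The two curves have different tangent directions, and they are separated over $F$ by the blow-up. Thus $C$ and $C_0$ meet only at points of $A[2]\setminus F$.

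Finally, write a point of $A[2]\setminus F$ as $w/2$, with $w\in\Lambda\setminus(1+\ii)\Lambda$. It lies on a root curve of direction $v$ if and only if $(w-v)/2\in F$, that is, if and only if $v\equiv w$ modulo $(1+\ii)\Lambda$. By Lemma \ref{lem-lattice}(1), exactly four root curves pass through this point, and their directions form a frame. The image of a root curve contains exactly one singular point of $X'$. We have shown that no other contracted curve meets the images of these four curves. Since the fibres of $\pi$ are connected, this proves (1).
\end{proof}

\subsection{The flop}

We will use the four-dimensional analogue of Francia's flip (see \cite{Kaw02} and \cite[Ch.~14]{Mat02}). Let $\C^*$ act on the space of triples $(x,y,w)\in\C\times\C\times\C^3$ with weights $1,2,-1,-1,-1$. Set
$$U^-=\{(x,y)\neq 0\}/\C^*,\qquad U^+=\{w\neq 0\}/\C^*.$$
Both map to the affine quotient $U^0$. The first map contracts only the curve $\Gamma=\{w=0\}$, and the second contracts only the plane $\Pi=\{x=y=0\}\cong\p^2$. The variety $U^+$ is smooth. The variety $U^-$ has one singular point $o=\{x=0,\ w=0\}$.

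Assume that a curve $\Gamma\subseteq X'$ has an analytic neighbourhood isomorphic to a neighbourhood of $\Gamma$ in $U^-$. We can then replace $\Gamma$ by $\Pi$. The result is a compact complex space, which we call the \textit{flop} of $\Gamma$. Strict transforms in it are indicated by a plus sign.

\begin{lemma}
\label{lem-flop}
In this situation, let $D$ be a $\Q$-divisor on $X'$. Let $\Delta$ be a curve which meets $\Gamma$ only at $o$, and which is given near $o$ by $\{x=0,\ w\in\C w_0\}$ for some $w_0\neq0$. Then $D^+$ has degree $-2\,D\cdot\Gamma$ on a line of $\Pi$, and
$$D^+\cdot\Delta^+=D\cdot\Delta+D\cdot\Gamma.$$
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form with $\lambda(w_0)\neq 0$, and let $\Theta=\{\lambda(w)=0\}\subseteq U^-$. The function $y\lambda(w)^2$ is invariant, and the divisor $\{y=0\}$ meets $\Gamma$ transversally at one smooth point. Hence $\Theta\cdot\Gamma=-\frac12$. Set $c=-2\,D\cdot\Gamma$.

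The varieties $U^-$ and $U^0$ have rational singularities. By the exponential sequence, a line bundle on the germ of $U^-$ along $\Gamma$ is determined by its degree on $\Gamma$. For sufficiently divisible $m$, we thus have $\sO(mD)\cong\sO(mc\Theta)$ near $\Gamma$. The flop is an isomorphism in codimension $1$, so $\sO(mD^+)\cong\sO(mc\Theta^+)$ near $\Pi$. The divisor $\Theta^+$ cuts out a line in $\Pi$, which proves the first assertion.

The restrictions of $\sO(mD)$ to $\Delta$ and of $\sO(mD^+)$ to $\Delta^+$ are identified away from $o$. We compare them at $o$ by using the canonical meromorphic section of $\sO(mc\Theta)$. The local equation $y\lambda(w)^2$ of $2\Theta$ restricts to a local parameter of $\Delta$. So this section has order $mc/2$ on $\Delta$. It has order $0$ on $\Delta^+$, because $\Delta^+$ meets $\Pi$ at the point $[w_0]\notin\Theta^+$. Therefore $D^+\cdot\Delta^+=D\cdot\Delta-c/2$.
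\end{proof}

\begin{lemma}
\label{lem-neighbourhood}
Let $\Gamma\subseteq X'$ be the image of a root curve. Then $\Gamma$ has a neighbourhood as above, and each of the other three curves in its fibre of $\pi$ satisfies the assumption on $\Delta$ in Lemma \ref{lem-flop}.
\end{lemma}

\begin{proof}
Translations by points of $F$ commute with $\mu_4$, so we may assume that the root curve is given by $A_v$. The covering
$$E_4\times v^\perp\cong W/Rv\longrightarrow A$$
is $\mu_4$-equivariant, and it is injective near $E_4\times\{0\}$. We identify $v^\perp$ with $\C^3$.

Write $E_4$ as the curve $\{y^2=a^4-x^4\}$ in $\p(1,1,2)$, with coordinates $(a:x:y)$, in such a way that $\ii$ acts by $a\mapsto\ii a$. The fixed points are given by $a=0$, and the other two points of order $2$ are given by $x=0$. Let
$$\widetilde U=\{(a,x,y,w)\ :\ y^2=a^4-x^4,\ (a,x)\neq0\}/\C^*,$$
where $a$ has weight $1$. The map $(a,x,y,w)\mapsto((a:x:y),aw)$ identifies $\widetilde U$ with an open subset of the blow-up of $E_4\times\C^3$ at the two fixed points. The strict transform of $E_4\times\{0\}$ is $\{w=0\}$. The action of $\mu_4$ on $\widetilde U$ only multiplies $a$. Since $a^4=y^2+x^4$, we obtain $\widetilde U/\mu_4=U^-$.

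The other three root curves have directions in $v^\perp$, and they meet $A_v$ at the points where $x=0$. Their images are therefore of the required form.
\end{proof}

\subsection{Proof of Theorem \ref{thm-Ueno}}

The curves to be flopped are selected by the Hermitian form
$$\phi=3h-2\sum_{P\in\cP'}h_P,\qquad\text{where } \cP'=\cP\setminus\{P_{11},P_{12},P_{13}\}.$$

\begin{lemma}
\label{lem-signs}
The values of $\phi$ on four orthogonal roots of a frame are, up to order, either $(-2,6,6,14)$ or $(-6,10,10,10)$.
\end{lemma}

\begin{proof}
Let $v$ be a root of the frame. If $P$ belongs to the corresponding commuting set, then $h_P(v)$ is twice the eigenvalue of $P$ on $v$. Otherwise $P$ anticommutes with a member of this set, and $h_P(v)=0$.

Suppose that the commuting set contains one of $P_{11},P_{12},P_{13}$. Then exactly two of its elements lie in $\cP'$, and their eigenvalues run over all four pairs of signs. The values of $\phi$ are $6-4(\pm1\pm1)$. In the remaining case, \eqref{eq-commuting} shows that the set is $\{P_{a0},P_{0b},P_{ab}\}$ with $a\neq1$. The three eigenvalues have product $1$. Their sum is $3$ on one line and $-1$ on the other three, which gives the second list.
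\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Ueno}]
Let $D$ and $H$ be $\Q$-divisors on $X'$ whose pullbacks to $B$ have classes $\phi$ and $h$. The degree of $D$ on the image of a root curve of direction $v$ is $\phi(v)/4$. By Lemma \ref{lem-signs}, we can write each of the $120$ fibres of Proposition \ref{prop-contraction}(1) as $\Gamma\cup\Delta_1\cup\Delta_2\cup\Delta_3$, where
\begin{equation}
\label{eq-degrees}
D\cdot\Gamma<0\qquad\text{and}\qquad D\cdot\Gamma+D\cdot\Delta_j>0\ \text{ for } j=1,2,3.
\end{equation}
The $120$ curves $\Gamma$ are disjoint, and their union contains all singular points of $X'$. By Lemma \ref{lem-neighbourhood}, we can flop them. We obtain a compact complex manifold $X$. It is isomorphic to $X'$ in codimension $1$, so its canonical bundle is trivial. Since $\pi$ contracts the curves $\Gamma$, it induces a holomorphic map $\pi^+:X\to Y$.

We claim that $D^+$ is ample on every fibre of $\pi^+$. A fibre changed by the flops is of the form $\Pi\cup\Delta_1^+\cup\Delta_2^+\cup\Delta_3^+$. By Lemma \ref{lem-flop} and \eqref{eq-degrees}, $D^+$ is ample on each of its components.

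Any other fibre $\Phi$ is a fibre of $\pi$ which contains no image of a root curve. By Proposition \ref{prop-contraction}(2), every curve $C\subseteq B$ over $\Phi$ satisfies
$$\phi\cdot C\geqslant 3\,h\cdot C-2\,h\cdot C=h\cdot C.$$
So $D-H$ is nef on $\Phi$. For small $\delta>0$, the class $h-\delta E=(1-\delta)h+\delta N$ is ample on $B$. Since $N$ is numerically trivial over $\Phi$, the divisor $H$ is ample on $\Phi$. Hence so is $D$, and the claim follows.

For a proper holomorphic map, a line bundle which is ample on every fibre is relatively ample (see \cite[\S 1]{Nak87}). As $Y$ is projective, so is $X$.

It remains to apply Lemma \ref{lem-criterion}. The generator $\ii$ of $\mu_4$ multiplies holomorphic $p$-forms on $A$ by $\ii^p$. It fixes the origin, and $1-\ii$ is invertible on $W$. Both conditions of the lemma hold, so $X$ is a Calabi--Yau manifold.
\end{proof}

\begin{rem}
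The group $\mathrm{GL}_4(\Z[\ii])/\mu_4$ acts faithfully on $A/\mu_4$, hence birationally on $X$. By \cite{Yas04}, the Hodge numbers of $X$ are the orbifold Hodge numbers of $A/\mu_4$. This gives $h^{1,1}=16+16=32$, $h^{2,1}=h^{3,1}=0$ and $h^{2,2}=36+136=172$. In particular, $X$ is rigid. We do not know whether the sixfold $E_3^6/\mu_6$, which also has isolated singularities and trivial canonical class, is birational to a Calabi--Yau manifold.
\end{rem}

\end{document}
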